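\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathscr{C}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Pos}{Pos}

\title[Cyclic methods and the Bass and Burghelea conjectures]{The limits of cyclic methods for the conjectures of Bass and Burghelea}
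\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Linnell's restriction on Hattori--Stallings ranks is the only restriction that topological cyclic homology imposes on all groups. Every group embeds, without fusion of conjugacy classes, in a group for which each Frobenius-fixed class lifts to $\TC_0$. For groups of finite dimension, Burghelea's conjecture predicts a further restriction, coming from an Euler class. We do not decide that conjecture. We show that the predicted vanishing fails in dimension two, both for pro-groups and for left cancellative categories.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group and let $C(G)$ be its set of conjugacy classes. The Hattori--Stallings rank is a homomorphism
\[
r\colon K_0(\Z[G])\longrightarrow \HH_0(\Z[G])=\Z[C(G)],
\]
and Bass~\cite{bass} conjectured that its values are the multiples of $[1]$. Berrick and Hesselholt~\cite{bh} studied $r$ by means of the cyclotomic trace. With integral topological cyclic homology inserted, their factorization of $r$ reads
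\[
K_0(\Z[G])\longrightarrow \TC_0(\Z[G])\longrightarrow \TR_0(\Z[G])^{\N}\longrightarrow \HH_0(\Z[G]),
\]
where $\N$ is the multiplicative monoid of positive integers, acting by the Frobenius operators. Their calculation identifies the third group with
\[
\Fix(G)=\{a\in\Z[C(G)]\mid \varphi_s(a)=a\text{ for all }s\in\N\},\qquad \varphi_s[g]=[g^s].
\]
This recovers the restriction of Linnell~\cite{linnell}: a class $[g]$ that occurs in a rank satisfies $[g]=[g^{s^m}]$ for some $m$ and all $s$.

The Bass conjecture has since been proved for all groups by OpenAI~\cite{openai}. That proof is geometric, and it depends on the finite support of an idempotent matrix. It leaves open whether the cyclotomic trace alone could have been made to prove the conjecture. The question has content, because $\TC_0$ remembers the action of the circle on Hochschild homology, which the argument of~\cite{bh} uses only through its finite subgroups. Our first result answers it.

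\begin{lettertheorem}\label{A}
Every group $G$ embeds in a group $G'$ such that $C(G)\to C(G')$ is injective and
\[
\TC_0(\Z[G'])\longrightarrow \TR_0(\Z[G'])^{\N}=\Fix(G')
\]
is surjective. If $G$ is countable or torsion-free, then $G'$ may be chosen likewise.
\end{lettertheorem}

Thus every rank permitted by Linnell's restriction is permitted by topological cyclic homology, in a suitable overgroup. The construction uses acyclic centralizers, an idea that goes back to an example of Burghelea~\cite[Section~IV]{burghelea} for periodic cyclic homology.

The groups that we adjoin have infinite cohomological dimension. In finite dimension the circle action is expected to give more. For $g$ of infinite order, let $N_g$ be the quotient of the centralizer of $g$ by $\langle g\rangle$, let $e\in H^2(N_g;\Z)$ be the Euler class of this central extension, and put
\[
T_*(g)=\varprojlim_k H_{*+2k}(N_g;\Q),
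\]
the limit being taken along cap product with $e$. Burghelea~\cite{burghelea} conjectured that $T_*(g)=0$ if $G$ has a finite classifying space. Eckmann~\cite{eckmann} proved this vanishing for several classes of groups of finite dimension, among them all groups of rational cohomological dimension at most two, and deduced the Bass conjecture for them. Engel and Marcinkowski~\cite{em} survey the later work, and they show that the vanishing fails for a group of type $F_\infty$.

We have not been able to prove or disprove Burghelea's conjecture. What we prove is that finite dimension does not force the vanishing in two settings adjacent to that of discrete groups. The first shows that even Eckmann's two-dimensional theorem is false for pro-groups.

\begin{lettertheorem}\label{B}
There is a tower of epimorphisms $\cdots\to G_2\to G_1\to G_0$ of countable groups, with compatible central elements $z_m\in G_m$ of infinite order, such that for all $m$:
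\begin{enumerate}
\item[(i)] the map $BG_{m+1}\to BG_m$ factors, up to homotopy, through a two-dimensional CW-complex;
\item[(ii)] the group $N_m=G_m/\langle z_m\rangle$ is torsion-free;
\item[(iii)] there are compatible elements of the groups $T_0(z_m)$ whose component in $H_0(N_m;\Q)$ is $1$.
\end{enumerate}
In particular, the pro-group $\{G_m\}$ has cohomological dimension at most two, while no power of the Euler class vanishes in $\varinjlim H^*(N_m;\Q)$.
\end{lettertheorem}

For a small category $\C$ and a covariant functor $M$ from $\C$ to abelian groups, let $H_*(\C;M)$ denote the derived colimits of $M$. A central element of $\C$ is a natural automorphism of the identity functor.

\begin{lettertheorem}\label{C}
There is a countable category $\C$, all of whose morphisms are monomorphisms, with a central element $z$ that generates a free action of $\Z$ on each set of morphisms, such that:
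\begin{enumerate}
\item[(i)] $H_j(\C;M)=0$ for all $M$ and all $j>2$;
\item[(ii)] $B\C$ is acyclic, and $H^*(B(\C/\langle z\rangle);\Z)$ is the polynomial ring on the Euler class.
\end{enumerate}
\end{lettertheorem}

Theorem~\ref{B} is obtained by alternating Goodwillie's theorem on free loop spaces~\cite{goodwillie} with the Kan--Thurston theorem~\cite{kt}. The category in Theorem~\ref{C} is the injective part of the paracyclic category, so~(ii) is the familiar calculation for Connes' cyclic category. The point is~(i), which we deduce from an exactness theorem of Isbell and Mitchell~\cite{isbell,im}.

We write $\T$ for the circle group, $LX$ for the free loop space of $X$, and $L_gX$ for its component indexed by the conjugacy class of $g\in\pi_1X$.

\section{Free loop spaces and Euler classes}\label{section1}

We begin with the facts about topological cyclic homology that we need, in the formulation of Nikolaus and Scholze~\cite{ns}. A cyclotomic spectrum is a spectrum $E$ with $\T$-action, together with equivariant maps $\phi_p\colon E\to E^{tC_p}$, one for each prime $p$. The spectrum $\TC(E)$ of cyclotomic maps from the sphere spectrum $\Sph$ to $E$ sits in a fiber sequence
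\begin{equation}\label{fiber}
\TC(E)\longrightarrow E^{h\T}\xrightarrow{\ (\phi_p^{h\T}-\mathrm{can})\ }\prod_p\,(E^{tC_p})^{h\T};
\end{equation}
see~\cite[Section~II.1]{ns}. For spectra that are bounded below, this notion is equivalent to the genuine one used in~\cite{bh}, by~\cite[Chapter~II]{ns}. Hence a cyclotomic map $\Sph\to\THH(A)$ takes $1\in\TR_0(\Sph)$ to a Frobenius-fixed element of $\TR_0(A)$. This defines the map $\TC_0(A)\to\TR_0(A)^{\N}$.

The proof of~\cite[Theorem~A]{bh} shows that a Frobenius-fixed element of $\TR_0(\Z[G])$ is a finite linear combination of the Teichm\"uller classes $[g]$, on which the Frobenius $F_s$ acts by $\varphi_s$. So the projection to $\HH_0(\Z[G])$ identifies $\TR_0(\Z[G])^{\N}$ with $\Fix(G)$.

We call a nonempty finite subset $O\subseteq C(G)$ a \emph{Frobenius orbit} if the maps $\varphi_s$ restrict to a transitive group of permutations of $O$. We write $\Sigma_O$ for the sum of its elements.

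\begin{lemma}\label{orbits}
The elements $\Sigma_O$ form a basis of $\Fix(G)$. If $O\neq\{[1]\}$ and $[g]\in O$, then $g$ has infinite order. Moreover, there is a subgroup $\Gamma$ of finite index in the multiplicative group $\Q_{>0}$ such that, for positive integers $i$ and $j$,
\[
[g^i]=[g^j]\quad\Longleftrightarrow\quad i/j\in\Gamma .
\]
\end{lemma}

\begin{proof}
Let $S$ be the support of $a\in\Fix(G)$. Since $\varphi_s(a)=a$, we have $S\subseteq\varphi_s(S)$. As $S$ is finite, $\varphi_s$ permutes $S$ and preserves the coefficients of $a$. This proves the first statement. If $[g]\in O$ and $g^s=1$, then $[1]\in O$, and so $O=\{[1]\}$. Finally, the action of $\N$ on $O$ by permutations extends to $\Q_{>0}$, and we let $\Gamma$ be the stabilizer of $[g]$.
\end{proof}

\begin{prop}\label{lift}
Let $O$ be a Frobenius orbit in $C(G)$. If the centralizer of $g$ is acyclic for every $[g]\in O$, then $\Sigma_O$ lies in the image of $\TC_0(\Z[G])$.
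\end{prop}

\begin{proof}
If $Y$ is a $\T$-space with equivariant maps $\psi_p\colon Y\to Y^{hC_p}$, then $\Sigma^\infty_+Y$ is a cyclotomic spectrum by means of the composites
\[
\Sigma^\infty_+Y\longrightarrow\Sigma^\infty_+(Y^{hC_p})\longrightarrow(\Sigma^\infty_+Y)^{hC_p}\longrightarrow(\Sigma^\infty_+Y)^{tC_p}.
\]
By~\cite[Section~IV.3]{ns}, the cyclotomic spectrum $\THH(\Sph[G])$ arises in this way from $Y=LBG$, where $\psi_p$ takes a loop to its $p$-fold iterate.

Let $L_O\subseteq LBG$ be the union of the components indexed by $O$. It is preserved by $\T$ and by the maps $\psi_p$. Give the discrete space $O$ the trivial $\T$-action and the maps $\psi_p=\varphi_p$. The projection $L_O\to O$ respects these structures. Each component of $L_O$ is a classifying space for a centralizer, and so is acyclic. We therefore have cyclotomic maps
\[
\Sigma^\infty_+O\xleftarrow{\ \simeq\ }\Sigma^\infty_+L_O\longrightarrow\THH(\Sph[G])\longrightarrow\THH(\Z[G]),
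\]
which induce the inclusion $\Z[O]\subseteq\Z[C(G)]$ on $\pi_0$.

The spectrum $\Sigma^\infty_+O$ is a finite sum of copies of $\Sph$. Its structure map $\phi_p$ is that of $\Sph$, followed by the permutation $\varphi_p$ of the summands. The unit of $\pi_0(\Sph^{h\T})$ has the same image under $\phi_p^{h\T}$ as under $\mathrm{can}$. Hence so does the element of $\pi_0((\Sigma^\infty_+O)^{h\T})$ all of whose components are the unit. By~\eqref{fiber}, this element lifts to $\pi_0\TC(\Sigma^\infty_+O)$. Its image in $\Z[O]$ is $\Sigma_O$.
\end{proof}

We next describe the groups to which this will be applied. Let $M$ be the McLain group of upper unitriangular rational matrices indexed by $\Q\cap[0,1]$ that have only finitely many nonzero entries off the diagonal. Writing $E_{ab}$ for the matrix units, we have the central elements $z^q=1+qE_{01}$ for $q\in\Q$. Acyclic groups of this kind with prescribed center were constructed by Berrick~\cite{berrick}. We include a proof in the case that we use.

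\begin{lemma}\label{mclain}
The group $M$ is acyclic.
\end{lemma}

\begin{proof}
The group $M$ is the directed union of the unitriangular groups $U_I$ on the finite subsets $I$ of $\Q\cap[0,1]$. These are uniquely divisible nilpotent groups. For $j>0$, the group $H_j(U_I;\Z)$ is therefore a rational vector space, and it is naturally isomorphic to the homology $H_j(\mathfrak u_I)$ of the Lie algebra~\cite{pickel}.

By Kostant's theorem~\cite{kostant}, $H_*(\mathfrak u_I)$ has a basis represented by the monomials $\bigwedge_{(a,b)\in\Phi}E_{ab}$, where $\Phi$ ranges over the inversion sets of the permutations of $I$. Each of these monomials spans its weight space in $\bigwedge\mathfrak u_I$. It follows that any other monomial that is a cycle is a boundary.

Choose a finite set $J\supseteq I$ with a new element between any two elements of $I$. If an inversion set contains $(a,b)$ and $a<c<b$, then it contains $(a,c)$ or $(c,b)$. So a nonempty inversion set for $I$ is not an inversion set for $J$. Hence $H_j(\mathfrak u_I)\to H_j(\mathfrak u_J)$ is zero for $j>0$, and the lemma follows on passing to the colimit.
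\end{proof}

Let $\lambda\in\Q_{>0}$ act on $M$ by conjugation with the diagonal matrix that has $\lambda$ in position $0$ and $1$ elsewhere. For a subgroup $\Gamma\subseteq\Q_{>0}$ of finite index, we put
\[
A_\Gamma=M\rtimes\Gamma .
\]
This is a countable torsion-free group. For $q\neq0$, the centralizer of $z^q$ in $A_\Gamma$ is $M$, and the conjugates of $z^q$ are the elements $z^{\lambda q}$ with $\lambda\in\Gamma$. Proposition~\ref{lift} and Lemma~\ref{mclain} now give the following.

\begin{cor}\label{model}
The set $O_\Gamma=\{[z^s]\mid s\in\N\}\cong\Q_{>0}/\Gamma$ is a Frobenius orbit in $C(A_\Gamma)$, and its sum lies in the image of $\TC_0(\Z[A_\Gamma])$.
\end{cor}

We turn to Euler classes. By a \emph{pair} $(G,z)$ we mean a countable group with a central element of infinite order, and we write $N=G/\langle z\rangle$. Evaluation at the basepoint of the circle is a homotopy equivalence $L_zBG\to BG$, under which a $\T$-orbit represents $z$. Hence $(L_zBG)_{h\T}$ is a classifying space for $N$, and the canonical circle bundle over it has Euler class $e$.

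If $Y$ is a connected space with a principal $\T$-bundle, we write $T_0(Y)$ for the limit of the groups $H_{2k}(Y;\Q)$ along cap product with the Euler class. We call $x=(x_k)\in T_0(Y)$ \emph{normalized} if $x_0=1$. In that case $\langle e^k,x_k\rangle=1$ for all $k$.

\begin{example}\label{heisenberg}
Let $H_l$ be the integral Heisenberg group with center $\langle z\rangle$ and quotient $\Z^{2l}$, and let $H$ be the union of the $H_l$. On $H_*(\Z^{2l};\Q)=\bigwedge\Q^{2l}$, cap product with $e$ is contraction with the standard symplectic form. By the linear hard Lefschetz theorem, it maps degree $j+2$ onto degree $j$ when $j<l$. So cap product with $e$ is surjective on $H_*(H/\langle z\rangle;\Q)$, and for the pair $(H,z)$, the group $T_0(z)$ has a normalized element.
\end{example}

\begin{lemma}\label{goodwillie}
Let $(G,z)$ be a pair, and let $X$ be the two-dimensional complex of a presentation of $G$. Then $T_0((L_zX)_{h\T})\to T_0(z)$ is surjective.
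\end{lemma}

\begin{proof}
We use two theorems of Goodwillie~\cite[Theorems~IV.2.1 and~V.1.1]{goodwillie}. First, a map of chain algebras over $\Q$ that is bijective on $H_0$ and surjective on $H_1$ induces an isomorphism of periodic cyclic homology. Second, for a connected space $X$, the cyclic homology of the rational chains on the Moore loop space of $X$ is naturally isomorphic to $H_*((LX)_{h\T};\Q)$, with the periodicity operator corresponding to the Gysin map.

The map $X\to BG$ is $2$-connected, so the first theorem applies to the induced map of chain algebras. By the Milnor sequence, periodic cyclic homology surjects onto the limit of the cyclic homology groups. It follows that
\[
\varprojlim_k H_{2k}((LX)_{h\T};\Q)\longrightarrow\varprojlim_k H_{2k}((LBG)_{h\T};\Q)
\]
is surjective. The components of both free loop spaces are indexed by $C(G)$, and the map in the statement is the retract of this map that belongs to $[z]$.
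\end{proof}

We use the Kan--Thurston theorem~\cite{kt} in the form given by Leary~\cite[Theorem~A]{leary}. For every connected simplicial complex $Y$, there is an aspherical complex $T_Y$ and a map $T_Y\to Y$ that is surjective on fundamental groups and bijective on homology. The complex $T_Y$ is finite if $Y$ is finite, and in general it is the union of the complexes associated with the finite connected subcomplexes of $Y$. In particular, $\pi_1T_Y$ is torsion-free, and it is countable if $Y$ is countable.

\begin{prop}\label{step}
For every pair $(G,z)$, there is a pair $(G',z')$ and an epimorphism $f\colon G'\to G$ with $f(z')=z$ such that $G'/\langle z'\rangle$ is torsion-free, $Bf$ factors up to homotopy through a two-dimensional complex, and $T_0(z')\to T_0(z)$ is surjective.
\end{prop}

\begin{proof}
Let $X$ be the complex of a countable presentation of $G$, and put $Y=(L_zX)_{h\T}$. This space is connected and has the homotopy type of a countable complex. Let $P\to T_Y$ be the pullback along $T_Y\to Y$ of the principal bundle $E\T\times L_zX\to Y$. Since $T_Y$ is aspherical, so is $P$. The group $G'=\pi_1P$ is a central extension of the torsion-free group $N'=\pi_1T_Y$ by the infinite cyclic group generated by the class $z'$ of a fiber.

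Let $f$ be induced by
\[
P\longrightarrow L_zX\xrightarrow{\ \mathrm{ev}\ }X\longrightarrow BG .
\]
Then $Bf$ factors through $X$. The first map is $\T$-equivariant, so a fiber of $P$ is sent to a loop representing $z$. Hence $f(z')=z$.

The induced homomorphism $N'\to N$ comes from the composite
\[
T_Y\longrightarrow Y\longrightarrow (L_zBG)_{h\T}\simeq BN .
\]
The image of $\pi_1(L_zX)\to G$ is the centralizer of $z$, which is $G$. So $\pi_1Y\to N$ is onto, and therefore so are $N'\to N$ and $f$. Finally, $T_0(z')=T_0(T_Y)\to T_0(Y)$ is an isomorphism, and $T_0(Y)\to T_0(z)$ is onto by Lemma~\ref{goodwillie}.
\end{proof}

Our last ingredient is due to Isbell and Mitchell~\cite{isbell,im}. We give a short proof by Ramsey's theorem, in the manner of Pestov's proof~\cite{pestov} that the group of order automorphisms of $\Q$ is extremely amenable.

\begin{lemma}\label{exact}
Let $\mathscr O$ be the category of finite totally ordered sets and increasing injections, with or without the empty set. Then $H_j(\mathscr O;M)=0$ for all $M$ and all $j>0$.
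\end{lemma}

\begin{proof}
We replace $\mathscr O$ by a skeleton. We must show that the colimit functor preserves injections. By Pontryagin duality, it is equivalent to show that a surjection $A\to B$ of contravariant functors from $\mathscr O$ to compact abelian groups induces a surjection of limits. Given $b\in\varprojlim B$, let $X(U)\subseteq A(U)$ be the preimage of $b_U$. These sets are nonempty and compact, and they form a subfunctor of $A$.

Fix an integer $m$, and for each $U$ with $|U|\leqslant m$, a closed neighborhood $V_U$ of zero in $A(U)$. Let $F$ be the closed subset of $\prod_UX(U)$ defined by the conditions
\[
f^*x_{U'}-x_U\in V_U\qquad\text{for all }f\colon U\to U'\text{ with }|U'|\leqslant m .
\]
We claim that $F$ is nonempty. For $|U|\leqslant m$, partition $X(U)$ into finitely many pieces such that the difference of any two elements of a piece lies in $V_U$. Choose a large object $W$ and an element $x\in X(W)$. Color each map $i\colon U\to W$ with $|U|\leqslant m$ by the piece that contains $i^*x$. If $W$ is large enough, Ramsey's theorem gives an $m$-element subset $W_0\subseteq W$ such that, for each $U$, all maps $U\to W_0$ have the same color. For $|U|\leqslant m$, choose a map $i_U\colon U\to W_0$ and put $x_U=i_U^*x$. Choose the other coordinates arbitrarily. Since $i_{U'}f$ and $i_U$ have the same color, this family lies in $F$.

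A finite intersection of sets of the form $F$ contains another one. By compactness, they have a common point. This point lies in $\varprojlim A$ and maps to $b$.
\end{proof}

\section{Proofs of Theorems~\ref{A}, \ref{B} and~\ref{C}}\label{section2}

\begin{proof}[Proof of Theorem~\ref{A}]
The class $[1]$ is the image of the unit of $\TC_0(\Z[G])$. Let $O$ be any other Frobenius orbit in $C(G)$. Choose $[g]\in O$, let $\Gamma$ be as in Lemma~\ref{orbits}, and form the amalgamated product
\[
G_O=G*_{\langle g\rangle=\langle z\rangle}A_\Gamma ,
\]
in which $g$ is identified with $z$.

We claim that $C(G)\to C(G_O)$ is injective. Suppose that two elements of $G$ are conjugate in $G_O$. The action on the Bass--Serre tree shows that they are joined by a finite chain of elements, whose intermediate terms lie in $\langle g\rangle$ and whose consecutive terms are conjugate in one of the two factors. It therefore suffices to show that $g^i$ and $g^j$ are conjugate in $G$ whenever $z^i$ and $z^j$ are conjugate in $A_\Gamma$. The latter means that $i=j=0$ or that $i/j\in\Gamma$. For positive $i$ and $j$, the assertion is Lemma~\ref{orbits}, and for negative ones it follows by taking inverses. This proves the claim.

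The map $C(A_\Gamma)\to C(G_O)$ takes $O_\Gamma$ bijectively onto the image of $O$. By Corollary~\ref{model} and naturality, $\Sigma_O$ lifts to $\TC_0(\Z[G_O])$.

We repeat this construction for all Frobenius orbits $O\neq\{[1]\}$ in $C(G)$, in some well-order, taking unions at limit stages. Injectivity on conjugacy classes is preserved by directed unions. We obtain $G\subseteq G^{(1)}$ such that $C(G)\to C(G^{(1)})$ is injective and, by Lemma~\ref{orbits}, every element of $\Fix(G)$ lifts to $\TC_0(\Z[G^{(1)}])$.

Put $G^{(n+1)}=(G^{(n)})^{(1)}$, and let $G'$ be the union of these groups. An element of $\Fix(G')$ is supported in $C(G^{(n)})$ for some $n$. Since $C(G^{(n)})$ injects into $C(G')$, the element lies in $\Fix(G^{(n)})$. So it lifts to $\TC_0(\Z[G^{(n+1)}])$, and hence to $\TC_0(\Z[G'])$. All steps preserve countability and torsion-freeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
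Let $(G_0,z_0)$ be the pair $(H,z)$ of Example~\ref{heisenberg}, and choose a normalized element of $T_0(z_0)$. Define $(G_{m+1},z_{m+1})$ by applying Proposition~\ref{step} to $(G_m,z_m)$, and lift the chosen element at each step. The lifts are again normalized. This proves (i)--(iii).

If $M$ is a $G_m$-module and $j>2$, then all maps in the system $\{H^j(G_n;M)\}_{n\geqslant m}$ are zero by~(i). So the cohomology of the pro-group, which is the colimit of this system, vanishes above degree two. By~(iii), $e^k$ is nonzero in $H^{2k}(N_m;\Q)$ for all $k$ and $m$, and hence in the colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The objects of $\C$ are the ordered sets $\frac1m\Z$ with $m\geqslant1$. The morphisms are the strictly increasing maps that commute with translation by $1$, and $z$ is that translation. All morphisms are injective, and $\langle z\rangle$ acts freely on them.

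For an object $U$, let $\Gap(U)$ be the set of components of $\mathbb R\smallsetminus U$, and let $\Pos(U)=U\sqcup\Gap(U)$, with the evident total order. A morphism $f\colon U\to U'$ induces a map $f^*\colon\Pos(U')\to\Pos(U)$ as follows. It takes $f(u)$ to $u$. It takes any other element $t$ to the gap between the consecutive points $u<v$ of $U$ for which $f(u)<t<f(v)$. This makes $\Pos$ a contravariant functor with subfunctor $\Gap$.

Let $D$ be the quotient of the free abelian group functors, so that $D(U)$ has basis $U$. Define $\partial u$ to be the gap to the right of $u$ minus the gap to the left of $u$. This is natural, because the two gaps adjacent to a point outside $f(U)$ have the same image under $f^*$. We obtain exact sequences
\begin{gather}
0\longrightarrow\Z[\Gap]\longrightarrow\Z[\Pos]\longrightarrow D\longrightarrow0,\label{first}\\
0\longrightarrow D\xrightarrow{\ \partial\ }\Z[\Gap]\longrightarrow\Z\longrightarrow0.\label{second}
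\end{gather}
At each object, the second is the augmented cellular chain complex of a line.

For a contravariant functor $P$ from $\C$ to sets, let $\C/P$ be the category of pairs $(U,t)$ with $t\in P(U)$. A morphism $(U,t)\to(U',t')$ is a morphism $f$ with $f^*t'=t$. For every covariant $M$,
\[
\Tor^{\C}_j(\Z[P],M)=H_j(\C/P;M),
\]
since the same bar complex computes both sides.

Given $t\in\Pos(U)$, let $U_t$ be the finite ordered set of points of $U$ that lie strictly between $t$ and $t+1$. The functor $(U,t)\mapsto U_t$ is an equivalence from $\C/\Gap$ to the category of nonempty finite ordered sets and increasing injections. So $\Z[\Gap]$ is flat, by Lemma~\ref{exact}.

Let $\mathscr P\subseteq\C/\Pos$ be the full subcategory of pairs with $t\in U$. The same functor identifies $\mathscr P$ with the category of all finite ordered sets and increasing injections. For any $(U,t)$ in $\C/\Pos$ and any $(U',t')$ in $\mathscr P$, the morphisms $(U,t)\to(U',t')$ correspond bijectively to the increasing injections $U_t\to U'_{t'}$. Hence the inclusion of $\mathscr P$ has a left adjoint, which inserts a point in the marked gap and in its integer translates. A right adjoint is homotopy final, so $H_*(\C/\Pos;M)=H_*(\mathscr P;M)$. By Lemma~\ref{exact}, $\Z[\Pos]$ is flat too.

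Now~\eqref{first} shows that $D$ has flat dimension at most one, and~\eqref{second} shows that $\Z$ has flat dimension at most two. This proves~(i).

For~(ii), we take $M=\Z$. The categories $\C/\Gap$ and $\C/\Pos$ are connected, so the first map in~\eqref{first} induces an isomorphism on $\Tor^{\C}_*(-,\Z)$. Hence $\Tor^{\C}_*(D,\Z)=0$, and~\eqref{second} shows that $B\C$ is acyclic.

Finally, the nerve of the group $\langle z\rangle$ is a simplicial group that acts freely on the nerve of $\C$, with quotient the nerve of $\C/\langle z\rangle$. So $B\C\to B(\C/\langle z\rangle)$ is a principal $K(\Z,1)$-bundle with acyclic total space. Its Gysin sequence shows that the cohomology of the base is the polynomial ring on the Euler class.
\end{proof}

\section{Further consequences}\label{section3}

The failure of the Bass conjecture for $\TC_0$ occurs in familiar classes of groups.

\begin{cor}
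There is a group $G$ with an element $g$ of infinite order such that $[g]$ lies in the image of $\TC_0(\Z[G])\to\HH_0(\Z[G])$. The group may be chosen to be elementary amenable, or to be of type $F_\infty$. No nonzero multiple of a lift of $[g]$ lies in the image of the cyclotomic trace.
\end{cor}

\begin{proof}
For $\Gamma=\Q_{>0}$, the orbit $O_\Gamma$ of Corollary~\ref{model} is $\{[z]\}$. The group $A_\Gamma$ is an extension of an abelian group by a locally nilpotent one, so it is elementary amenable.

This group also has a recursive presentation on countably many generators. By the Higman--Neumann--Neumann construction, it embeds in a finitely generated recursively presented group. Every such group embeds in a group of type $F_\infty$, by~\cite{openai2}, and we take the image of the lift of $[z]$ there.

The last statement follows from~\cite[Theorem~1.1]{openai}, which says that Hattori--Stallings ranks vanish on all classes of elements of infinite order. For elementary amenable groups, this was proved earlier by Farrell and Linnell~\cite{fl}.
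\end{proof}

The proof of Theorem~\ref{B} also gives a statement about groups with finite classifying spaces. It shows that Eckmann's two-dimensional theorem has no analogue for homomorphisms, even when the target is nilpotent.

\begin{cor}
For every $k$, there are a group $G$ with a finite classifying space, a central element $z'\in G$, and a homomorphism $f\colon G\to H_l$ to a Heisenberg group with $f(z')=z$, such that $Bf$ factors up to homotopy through a finite two-dimensional complex, while
\[
H_{2k}(G/\langle z'\rangle;\Q)\longrightarrow H_{2k}(\Z^{2l};\Q)
\]
is nonzero.
\end{cor}

\begin{proof}
Let $X$ be the union of the standard finite presentation complexes $X_l$ of the groups $H_l$. By Example~\ref{heisenberg} and Lemma~\ref{goodwillie}, $e^k$ is rationally nonzero on $(L_zX)_{h\T}$. It is therefore nonzero on some finite connected complex $K$ that maps to this space. A compact family of loops in $X$ lies in some $X_l$, so the map factors through $(L_zX_l)_{h\T}$.

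Let $P$ be the induced circle bundle over the finite aspherical complex $T_K$. Put $G=\pi_1P$, let $z'$ be the class of a fiber, and let $f$ be induced by $P\to L_zX_l\to X_l$. The class $e^k$ is rationally nonzero on $T_K$ and is pulled back from $\Z^{2l}$. This proves the last assertion.
\end{proof}

Finally, we record how Theorem~\ref{A} is related to the conjecture that remains open.

\begin{prop}
Let $g\in G$ have infinite order. If $[g]$ occurs with nonzero coefficient in the image of an element of $\TC_0(\Z[G])$, then $T_0(g)$ contains a normalized element.
\end{prop}

\begin{proof}
The map $\TC_0(\Z[G])\to\HH_0(\Q[G])$ factors through $\pi_0(\THH(\Z[G])^{h\T})$. Hence it factors through the negative cyclic homology of $\Q[G]$, and through $\varprojlim_k\operatorname{HC}_{2k}(\Q[G])$. By~\cite{burghelea}, the summand of $\operatorname{HC}_{2k}(\Q[G])$ indexed by $[g]$ is $H_{2k}(N_g;\Q)$, and the periodicity operator is cap product with $e$. Projecting to these summands and dividing by the coefficient of $[g]$ gives the required element.
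\end{proof}

So if Burghelea's conjecture is true, then the image of $\TC_0(\Z[G])$ in $\HH_0(\Z[G])$ is generated by $[1]$ whenever $G$ has a finite classifying space. We do not know whether this holds. Nor do we know whether the category in Theorem~\ref{C} can be replaced by a group, that is, whether an acyclic group of finite cohomological dimension can have a nontrivial center.

\end{document}
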